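\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\bk}{\overline{\kappa}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Blowing up a singular cardinal without a Prikry lemma]{Blowing up the power of a singular cardinal with collapses, without a Prikry lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A singular strong limit cardinal $\kappa$ with $2^\kappa>\kappa^+$ is a counterexample to the {\em Singular Cardinal Hypothesis} (SCH). Jirattikansakul used a sequence of overlapping extenders of regular length $\eta$ to force such a counterexample at $\aleph_{\gamma+\eta}$, where $\eta^+=\aleph_\gamma$, and in particular at $\aleph_{\omega_1}$. We give a short proof of this theorem in which no Prikry-type forcing is defined. The model is built directly over an iterated ultrapower, using a product of Cohen and L\'evy posets. A covering argument shows that it is a generic extension with the required chain condition. The model also carries a very good scale.
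\end{abstract}

\maketitle

\section{introduction}

The {\em Singular Cardinal Hypothesis} (SCH) predicts that $2^\kappa=\kappa^+$ for every singular strong limit cardinal $\kappa$. Starting from large cardinals, Magidor \cite{Magidor} made it fail at $\aleph_\omega$. Uncountable cofinality brings a further constraint: by Silver's theorem \cite{Silver}, a failure at $\kappa$ must then be accompanied by failures on a club of $\kappa$.

Gitik \cite{Gitik} produced failures of any prescribed cofinality at a cardinal which is already singular in the ground model, using a Mitchell increasing sequence of overlapping extenders. Jirattikansakul \cite{Jir} added collapses to Gitik's forcing and brought the result down to cardinals such as $\aleph_{\omega_1}$. His proof goes through an integration lemma, the Prikry property and the strong Prikry property for an extender-based forcing. That forcing was later used by Benhamou and Sinapova \cite{BS}.

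We give a direct proof of his theorem, in the following form.

\begin{thm}\label{main}
Suppose that GCH holds, $\eta$ is an infinite regular cardinal and $2\le n<\omega$. Let $\langle\kappa_\alpha:\alpha<\eta\rangle$ be an increasing sequence of cardinals above $\eta$, and put $\rho=\sup_{\alpha<\eta}\kappa_\alpha$ and $\lambda=\rho^{+n}$. Suppose that for each $\alpha<\eta$ we have a $(\kappa_\alpha,\lambda)$-extender $E_\alpha$, with ultrapower map $j_\alpha:V\to M_\alpha$, such that:
\begin{enumerate}
\item ${}^{\kappa_\alpha}M_\alpha\subseteq M_\alpha$, and $M_\alpha$ has the same cardinals $\le\lambda$ as $V$.
\item\label{mitchell} $E_\beta\in M_\alpha$ for all $\beta<\alpha$.
\item\label{overlap} $j_\alpha(\kappa_\alpha)>\rho$.
\end{enumerate}
Write $\eta^+=\aleph_\gamma$. Then some $\rho^{++}$-c.c.\ poset adds no subsets of $\eta$, and forces that $\rho=\aleph_{\gamma+\eta}$ and that, for every limit ordinal $\beta\le\eta$,
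\[
\aleph_{\gamma+\beta}\text{ is a strong limit cardinal}\quad\text{and}\quad 2^{\aleph_{\gamma+\beta}}=\aleph_{\gamma+\beta}^{+n}.
\]
\end{thm}

Since no subsets of $\eta$ are added, all cardinals and cofinalities $\le\eta$ are preserved. Theorem~1 of \cite{Jir} assumes that $E_\beta$ and $\rho$ are represented in $M_\alpha$, with seed $\kappa_\alpha$, by functions into $V_{\kappa_\alpha}$. This implies (\ref{mitchell}) and (\ref{overlap}), so that theorem follows from ours. For $\beta<\eta$ it asserts only an inequality; a modification giving equality is indicated in the final remark of \cite{Jir}.

Here is the idea. Iterate the extenders, one after another, to obtain $i_\eta:V\to N$. Each ordinal below $i_\eta(\lambda)$ determines a thread through a final segment of the iteration. We continue the threads downwards with Cohen generic functions, so that they become the branches of a tree of height $\eta$. Let $G$ consist of this tree and some collapsing functions. The tree makes the power of $i_\eta(\rho)$ large. All the remaining facts about $N[G]$ follow because $G$ can be computed in simple generic extensions of earlier models. In particular, $N[G]$ is a generic extension of $N$ by a theorem of Bukovsk\'y, and elementarity transfers the conclusion to $V$.

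The proof owes much to earlier work on iterated ultrapowers, which goes back to Bukovsk\'y \cite{Buk77} and Dehornoy \cite{Deh}. The iteration, the product of Cohen posets and the modification of its generic by $j_\alpha^{-1}$ come from Ben-Neria, Hayut and Unger \cite[Section 3]{BHU}, who build on Merimovich \cite{Mer}. They construct a generic for Gitik's forcing without collapses, and they use Gitik's strong Prikry lemma to prove that it is generic. The method of replacing a Prikry lemma by Bukovsk\'y's theorem is taken from Hayut \cite{Hayut}, who treats Prikry, Gitik--Sharon, extender-based Prikry and Radin forcing, as well as interleaved collapses. The covering argument at our limit stages, and the idea of comparing cofinalities in a larger model, are adapted from Section~1 of his paper. Our collapses follow the pattern of \cite{Jir}, and the techniques behind Lemmas \ref{guide} and \ref{surgery} are Woodin's (see \cite{Cummings}). What we add is the tree, which takes the place of the generic filter, the induction of Section \ref{genericity}, and the cardinal analysis of the resulting model.

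We use only textbook facts about forcing and ultrapowers \cite{Jech,Cummings}. Inner models are models of ZFC, and limit ordinals are nonzero. We identify a generic filter on a poset of partial functions with its union. The pointwise image of $x$ under $e$ is $e[x]$. If $U$ is a class, then $e(U)$ is the union of the images of its rank initial segments.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{prelim} describes the iteration and proves the version of Bukovsk\'y's theorem that we need.
\item Section \ref{construction} constructs $G$.
\item Section \ref{genericity} shows that $G$ is generic over $N$.
\item Section \ref{cardinals} lists the cardinals of $N[G]$.
\item Section \ref{scales} computes the powers, completes the proof of Theorem \ref{main}, and exhibits a very good scale.
\end{itemize}

\section{preliminaries}\label{prelim}

Fix the hypotheses of Theorem \ref{main}. Let $\bk_0=\eta$, and let $\bk_\beta=\sup_{\alpha<\beta}\kappa_\alpha$ for $0<\beta\le\eta$. Thus $\bk_\alpha<\kappa_\alpha=\bk_{\alpha+1}$ and $\bk_\eta=\rho$. The successors $\bk_\beta^+$ and $\rho^{+m}$ are always those of $V$. Put $M_\eta=V$, and let
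\[
\mu_\beta=(\lambda^+)^{M_\beta}\qquad(\beta\le\eta).
\]
For $\alpha<\eta$, the ordinal $j_\alpha(\kappa_\alpha)$ is inaccessible in $M_\alpha$ and greater than $\rho$, so it is greater than $\mu_\alpha$. Every element of $M_\alpha$ is $j_\alpha(h)(s)$ for some function $h$ on $[\kappa_\alpha]^{<\omega}$ and some $s\in[\lambda]^{<\omega}$.

Define the iteration $\langle N_\alpha,i_{\alpha\beta}:\alpha\le\beta\le\eta\rangle$, with $i_\alpha=i_{0\alpha}$, by
\[
N_0=V,\qquad N_{\alpha+1}=\Ult(N_\alpha,i_\alpha(E_\alpha)),
\]
taking direct limits at limit stages. Since $\eta<\kappa_0$, the part of the iteration after $\alpha$ is given by a sequence of extenders in $N_\alpha$, so it is definable in $N_\alpha$. The models are well-founded by Gaifman's argument. (Otherwise let $\xi$ be least such that some iteration of this kind has a first ill-founded model $N_\beta$, with $i_\beta(\xi)$ in its ill-founded part. Then $\beta$ is a limit, and for some $\alpha<\beta$ an ordinal below $i_\alpha(\xi)$ has an ill-founded image. This contradicts the minimality of $i_\alpha(\xi)$ in $N_\alpha$.)

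We shall iterate other models as well. Call an inner model $U$ of a generic extension of $V$ {\em $\beta$-closed} if it has the same $\bk_\beta$-sequences of ordinals as $V$ and contains $E_\delta$ for all $\delta<\beta$. For example, $M_\beta$ is $\beta$-closed.

Suppose that $U\subseteq U'$ are $\beta$-closed and $\delta<\beta$. Then $E_\delta$ is an extender in both models, and every function from $[\kappa_\delta]^{<\omega}$ into $U$ which lies in $U'$ lies in $U$. So the ultrapower map of $U$ is the restriction of that of $U'$. By elementarity and induction, the iteration of $U$ up to stage $\beta$ is the restriction of the iteration of $U'$, and the iterates have the same ordinals. We therefore write $j_\delta$, $i_\alpha$ and $i_{\alpha\beta}$ for the maps of all these models. Note that $i_\beta\restriction U$ is definable in $U$, and $i_{\alpha\beta}\restriction i_\alpha(U)$ is definable in $i_\alpha(U)$.

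\begin{lemma}\label{iteration}
Let $\beta\le\eta$ and let $U$ be $\beta$-closed.
\begin{enumerate}
\item\label{commute} $i_{\alpha+1}=i_\alpha\circ j_\alpha$ on $U$ for all $\alpha<\beta$.
\item\label{width} Every element of $i_\beta(U)$ belongs to $i_\beta(S)$ for some $S\in U$ with $|S|^U\le\bk_\beta$. Hence $i_\beta[\theta]$ is cofinal in $i_\beta(\theta)$ whenever $\theta>\bk_\beta$ is regular in $U$.
\item\label{size} In $M_\beta$ we have $|i_\beta(\theta)|=\theta$ for every regular $\theta\ge\lambda$. Also $i_\beta(\mu_\beta)=\mu_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{commute}) By elementarity, $i_\alpha(j_\alpha(x))=i_{\alpha,\alpha+1}(i_\alpha(x))$.

(\ref{width}) Use induction on $\beta$; only the case $\beta=\alpha+1$ needs an argument. A given $x$ belongs to $i_{\alpha,\alpha+1}(y)$ for some $y\in i_\alpha(U)$ of size at most $i_\alpha(\kappa_\alpha)$. By induction $y\in i_\alpha(S)$ with $|S|\le\bk_\alpha$, and we may assume that all members of $S$ have size at most $\kappa_\alpha$. Then $x\in i_\beta(\bigcup S)$.

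(\ref{size}) Work in $M_\beta$, which satisfies GCH. For $\delta<\beta$ we have $|j_\delta(\theta)|\le\theta^{\kappa_\delta}\cdot\lambda=\theta$, so $\theta^+$ is closed under $j_\delta$. By induction, $\theta^+$ is closed under $i_\delta$ for all $\delta\le\beta$: use (\ref{commute}) at successors, and $i_\delta(\xi)=\bigcup_{\alpha<\delta}i_{\alpha\delta}[i_\alpha(\xi)]$ at limits. The last assertion follows from the case $\theta=\lambda$ and (\ref{width}).
\end{proof}

Write $N=N_\eta$, $\lambda_\beta=i_\beta(\lambda)$, and $x^*=i_\eta(x)$ for $x\in V$. For $\alpha<\eta$, the critical point of $i_{\alpha\eta}$ is $i_\alpha(\kappa_\alpha)$. Lemma \ref{iteration} gives $N_{\alpha+1}=i_\alpha(M_\alpha)$ and
\[
\bk_\alpha^*=i_\alpha(\bk_\alpha)<\lambda_\alpha<\mu_\alpha<i_\alpha(j_\alpha(\kappa_\alpha))=\kappa_\alpha^* .
\]
For limit $\beta\le\eta$ we have $\bk_\beta^*=\sup_{\alpha<\beta}\kappa_\alpha^*=\sup_{\alpha<\beta}\lambda_\alpha$.

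Let $M$ be an inner model and $A$ a set of ordinals. We say that $A$ is {\em $\chi$-generic over $M$} if there is a least inner model $M[A]$ including $M\cup\{A\}$, and $M[A]$ is a generic extension of $M$ by a poset which is $\chi$-c.c.\ in $M$. The next lemma is Bukovsk\'y's theorem \cite{Buk73}, stated for a single set. We include the known proof by infinitary logic (see \cite{FFS,Schindler}).

\begin{lemma}\label{bukovsky}
Let $\chi$ be an uncountable regular cardinal of $M$. Suppose that for every set of ordinals $B\in M$, every ordinal $\theta$ and every $g:\theta\to\theta$ in $L[A,B]$, there is a function $F\in M$ with $g(x)\in F(x)$ and $|F(x)|^M<\chi$ for all $x<\theta$. Then $A$ is $\chi$-generic over $M$.
\end{lemma}

\begin{proof}
Let $A\subseteq\sigma$. In $M$, let $\mathcal L$ be the set of propositional formulas built from variables $v_\xi$, $\xi<\sigma$, by negation and by disjunctions of fewer than $\chi$ formulas. Regard $A$ as a truth assignment. Fix well-orderings of $\mathcal L$ and $\mathcal P(\mathcal L)^M$ in $M$, and apply the hypothesis to the function which picks from each $\Gamma\in\mathcal P(\mathcal L)^M$ its first true member, if there is one. We obtain $F\in M$, with $F(\Gamma)\subseteq\Gamma$ and $|F(\Gamma)|^M<\chi$, such that $A$ satisfies the theory
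\[
T=\Big\{\varphi\to\bigvee F(\Gamma):\ \varphi\in\Gamma\in\mathcal P(\mathcal L)^M\Big\}\in M.
\]
Call $\varphi\in\mathcal L$ {\em consistent} if $\Col(\omega,\mathcal L)$ forces over $M$ that some assignment satisfies $T\cup\{\varphi\}$. By homogeneity and $\Sigma^1_1$-absoluteness, every formula true in $A$ is consistent. Let $\mathbb B\in M$ be the set of consistent formulas, with $\varphi\le\psi$ iff $\varphi\wedge\neg\psi$ is inconsistent. Two conditions are compatible iff their conjunction is consistent.

Let $\Gamma\in M$ be an antichain. By the definition of $T$, each member of $\Gamma$ is compatible with a member of $F(\Gamma)$. So $\Gamma=F(\Gamma)$, and $\mathbb B$ is $\chi$-c.c. If $\Gamma$ is maximal, then $\neg\bigvee\Gamma$ is inconsistent, so $A$ satisfies a member of $\Gamma$. Hence the formulas true in $A$ form an $M$-generic filter on $\mathbb B$. This filter and $A$ can be computed from each other over $M$.
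\end{proof}

\section{the construction}\label{construction}

For $\alpha<\eta$ we use three posets, each ordered by reverse inclusion:
\begin{itemize}
\item $\mathbb A_\alpha$, the partial functions from $\lambda$ to $\kappa_\alpha$ of size at most $\kappa_\alpha$;
\item $\mathbb C_\alpha=\Col(\bk_\alpha^+,\rho^+)$;
\item $\mathbb K_\alpha=\Col(\mu_\alpha,j_\alpha(\kappa_\alpha))^{M_\alpha}$.
\end{itemize}
For the third one there is a generic in $V$.

\begin{lemma}\label{guide}
There is $k_\alpha\in V$ which is $\mathbb K_\alpha$-generic over $M_\alpha$ and belongs to $M_\beta$ for all $\beta>\alpha$.
\end{lemma}

\begin{proof}
Write $j=j_\alpha$ and $\kappa=\kappa_\alpha$. Since $\mathbb K_\alpha\subseteq j(V_\kappa)$, each dense open set in $M_\alpha$ is $j(h)(s)$ for some $h:[\kappa]^{<\omega}\to V_{\kappa+1}$ and $s\in[\lambda]^{<\omega}$. For a fixed $h$, these dense open sets form a family of size at most $\lambda$ in $M_\alpha$, so their intersection is dense. There are $\kappa^+$ functions $h$, and $\mathbb K_\alpha$ is $\kappa^+$-closed in $V$. So there is a decreasing $\kappa^+$-sequence of conditions meeting all these intersections. Let $k_\alpha$ be its union.

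If $\alpha<\beta<\eta$, then $M_\beta$ contains $E_\alpha$ and $V_\kappa$, so it contains the transitive set $j(V_\kappa)$. As $M_\beta$ is closed under $\kappa^+$-sequences, it contains our sequence of conditions.
\end{proof}

Let $\mathbb Q=\prod_{\alpha<\eta}(\mathbb C_\alpha\times\mathbb A_\alpha)$, with full support. Its conditions are essentially partial functions of size at most $\rho$ with values in $\rho^+$. Since $(\rho^+)^\rho=\rho^+$, the $\Delta$-system lemma shows that $\mathbb Q$ is $\rho^{++}$-c.c. Let $H=\langle c_\alpha,a_\alpha:\alpha<\eta\rangle$ be $\mathbb Q$-generic over $V$. From now on we work in $V[H]$.

Subscripts such as ${<}\alpha$ and $[\alpha,\beta)$ denote restrictions of $\mathbb Q$ and $H$. Let
\[
V^\alpha=V[H_{[\alpha,\eta)}].
\]
The poset $\mathbb Q_{[\alpha,\eta)}$ is $\bk_\alpha^+$-closed. So $V^\alpha$ is an $\alpha$-closed model, and $i_\alpha$ acts on it. In particular, $V[H]$ has no new $\eta$-sequences of ordinals, so every $\alpha$-closed inner model is closed under $\eta$-sequences in $V[H]$.

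In the same way $V^{\alpha+1}[a_\alpha]$ is $(\alpha+1)$-closed, so we can form the function $j_\alpha(a_\alpha):j_\alpha(\lambda)\to j_\alpha(\kappa_\alpha)$. We modify it to obtain a left inverse of $j_\alpha\restriction\lambda$:
\[
f_\alpha(\xi)=
\begin{cases}
\zeta&\text{if }\xi=j_\alpha(\zeta),\\
j_\alpha(a_\alpha)(\xi)&\text{if }\xi\notin j_\alpha[\lambda].
\end{cases}
\]
Let $X_\alpha=(f_\alpha,k_\alpha,c_\alpha)\in V^\alpha$ and $\mathbb X_\alpha=j_\alpha(\mathbb A_\alpha)\times\mathbb K_\alpha\times\mathbb C_\alpha\in M_\alpha$.

\begin{lemma}\label{surgery}
$X_\alpha$ is $\mathbb X_\alpha$-generic over $j_\alpha(V^{\alpha+1})$. Moreover, $j_\alpha(V^{\alpha+1})[f_\alpha]$ has the same $j_\alpha(\kappa_\alpha)$-sequences of ordinals as $M_\alpha$.
\end{lemma}

\begin{proof}
Write $j=j_\alpha$, $\kappa=\kappa_\alpha$ and $M=j(V^{\alpha+1})$. By elementarity, $M$ has the same $j(\kappa)$-sequences of ordinals as $M_\alpha$, the poset $j(\mathbb A_\alpha)$ is $j(\kappa)^+$-closed in $M$, and $j(a_\alpha)$ is generic for it over $M$.

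Work in $M$, and let $D\subseteq j(\mathbb A_\alpha)$ be dense open. A {\em patch} for a condition $p$ is a partial function $r$ from $\dom(p)$ to $j(\kappa)$ of size at most $\kappa$. Let $p\oplus r$ be the result of overwriting $p$ by $r$. We claim that
\[
D'=\{p: p\oplus r\in D\text{ for every patch $r$ for }p\}
\]
is dense. A condition $p$ has at most $j(\kappa)^\kappa=j(\kappa)$ patches. Treating them one at a time, we find $p'\le p$ such that $p'\oplus r\in D$ for every patch $r$ for $p$. Repeat this step $\kappa^+$ times, taking unions at limits. Every patch for the final union is a patch for an earlier condition, so the final union is in $D'$.

Now take $p\in D'$ with $p\subseteq j(a_\alpha)$. Since $p$ is represented by a function on $[\kappa]^{<\omega}$, there is $d\in[\lambda]^{\kappa}$ with $\dom(p)\subseteq j(d)$. So $r=\{(j(\zeta),\zeta):j(\zeta)\in\dom(p)\}$ has size at most $\kappa$, and it is a patch for $p$ in $M$. Then $p\oplus r\in D$ and $p\oplus r\subseteq f_\alpha$. Thus $f_\alpha$ is generic over $M$, and the second assertion follows by closure.

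Since $\mathbb K_\alpha$ has size $j(\kappa)$ in $M_\alpha$, it has no new subsets in $M[f_\alpha]$. So $k_\alpha$ is generic over $M[f_\alpha]$. Finally, $c_\alpha$ is generic over $V^{\alpha+1}[a_\alpha]$, which includes $M[f_\alpha][k_\alpha]$.
\end{proof}

We now build the tree. Applying $i_\alpha$ to $f_\alpha$ gives a function on $\lambda_{\alpha+1}$ which is a left inverse of $i_{\alpha,\alpha+1}\restriction\lambda_\alpha$. Let $\pi_\alpha:\lambda_{\alpha+1}\to\lambda_\alpha$ be $i_\alpha(f_\alpha)$ with all values $\ge\lambda_\alpha$ replaced by $0$. It is still a left inverse.

\begin{defn}\label{tree}
For $\beta\le\eta$ and $\xi<\lambda_\beta$, define $t^\beta_\xi\in\prod_{\alpha<\beta}\lambda_\alpha$ by recursion on $\beta$:
\begin{enumerate}
\item $t^0_\xi=\emptyset$.
\item $t^{\alpha+1}_\xi=t^\alpha_\zeta{}^\frown\langle\zeta\rangle$, where $\zeta=\pi_\alpha(\xi)$.
\item If $\beta$ is a limit, $t^\beta_\xi=\bigcup\{t^\alpha_\zeta:\alpha<\beta,\ i_{\alpha\beta}(\zeta)=\xi\}$.
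\end{enumerate}
Let $G^\beta$ be the pair $(\langle i_\delta(X_\delta):\delta<\beta\rangle,\langle t^\delta_\xi:\delta\le\beta,\ \xi<\lambda_\delta\rangle)$, coded as a set of ordinals by G\"odel pairing. Let $G=G^\eta$.
\end{defn}

Since $\pi_\alpha$ is a left inverse of $i_{\alpha,\alpha+1}\restriction\lambda_\alpha$, a simultaneous induction on $\beta$ gives
\begin{equation}\label{thread}
t^\alpha_\zeta{}^\frown\langle\zeta\rangle\subseteq t^\beta_{i_{\alpha\beta}(\zeta)}\qquad(\alpha<\beta,\ \zeta<\lambda_\alpha).
\end{equation}
So the union in the limit clause is the union of a chain, and it has length $\beta$. It is unchanged if $\alpha$ is restricted to a final segment of $\beta$. This is why the tree can be recovered from any tail of the iteration together with $G^\alpha$.

\section{genericity}\label{genericity}

We prove that $G^\beta$ is generic by induction on $\beta$, letting the ground model vary. Call an inner model $U\subseteq V^\beta$ {\em $\beta$-suitable} if it is $\beta$-closed and contains $k_\delta$ for all $\delta<\beta$. Such a model contains $\mathbb Q_{<\beta}$, and $H_{<\beta}$ is generic over it. Clearly $V^\beta$ is $\beta$-suitable.

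\begin{lemma}\label{suitable}
Let $U$ be $\beta$-suitable.
\begin{enumerate}
\item\label{down} If $\alpha\le\beta$, then $U'=U[H_{[\alpha,\beta)}]$ is $\alpha$-suitable. Every inner model which includes $i_\alpha(U')$ and contains $G^\alpha$ also contains $G^\beta$. In particular, $G^\beta\in U[H_{<\beta}]$.
\item\label{step} If $\beta=\alpha+1$, then $j_\alpha(U)[X_\alpha]$ is an $\mathbb X_\alpha$-generic extension of $j_\alpha(U)$, and it is $\alpha$-suitable.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{down}) Suitability is immediate, since $U\subseteq U'\subseteq V^\alpha$. For $\alpha\le\delta<\beta$, the model $U_\delta=U[H_{[\delta,\beta)}]$ is $\delta$-suitable. It contains $X_\delta$, because it can compute $j_\delta\restriction\lambda$ and $j_\delta(a_\delta)$. Hence $i_\alpha(U')$ can compute
\[
i_\delta(X_\delta)=i_{\alpha\delta}(i_\alpha(X_\delta)),
\]
uniformly in $\delta$, by iterating its submodel $i_\alpha(U_\delta)$. By iterating $i_\alpha(U)$, it can also compute the maps $i_{\delta\varepsilon}\restriction\lambda_\delta$ for $\alpha\le\delta\le\varepsilon\le\beta$. These data suffice to continue the recursion of Definition \ref{tree} from level $\alpha$ to level $\beta$. The last assertion is the case $\alpha=0$.

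(\ref{step}) The model $U$ contains $V_{\kappa_\alpha+1}$. So $j_\alpha(U)$ contains every subset of $j_\alpha(V_{\kappa_\alpha})$ which lies in $M_\alpha$. This includes $\mathbb K_\alpha$, $\mathbb C_\alpha$, $\mathbb Q_{<\alpha}$, and $E_\delta$ and $k_\delta$ for $\delta<\alpha$. By elementarity $j_\alpha(U)$ also contains $j_\alpha(\mathbb A_\alpha)$ and all $\kappa_\alpha$-sequences of ordinals of $M_\alpha$, which are those of $V$. As $j_\alpha(U)\subseteq j_\alpha(V^{\alpha+1})$, Lemma \ref{surgery} gives genericity. Finally, $j_\alpha(U)[X_\alpha]\subseteq V^\alpha$.
\end{proof}

Recall the following facts, for regular $\chi$. A two-step iteration of $\chi$-c.c.\ posets is $\chi$-c.c., and so is the product of a $\chi$-c.c.\ poset with a poset of size less than $\chi$. If $\mathbb P\times\mathbb R$ is $\chi$-c.c., then $\mathbb P$ is $\chi$-c.c.\ and forces that $\mathbb R$ is $\chi$-c.c.

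\begin{thm}\label{generic}
Let $\beta\le\eta$ and let $U$ be $\beta$-suitable. Suppose that, in $U$, the cardinal $\chi>\bk_\beta$ is regular and $\mathbb Q_{<\beta}$ is $\chi$-c.c. Then $G^\beta$ is $i_\beta(\chi)$-generic over $i_\beta(U)$.
\end{thm}

We need only the models obtained from $V$ by finitely many applications of the two operations in Lemma \ref{suitable}. They form a uniformly definable family, so the quantification over $U$ causes no difficulty.

\begin{proof}
We use induction on $\beta$. The case $\beta=0$ is trivial.

\smallskip
\noindent\textbf{Case 1: $\beta=\alpha+1$.}
In $j_\alpha(U)$, the poset $j_\alpha(\mathbb A_\alpha)$ is $j_\alpha(\chi)$-c.c., and $\mathbb K_\alpha\times\mathbb C_\alpha\times\mathbb Q_{<\alpha}$ has size $j_\alpha(\kappa_\alpha)<j_\alpha(\chi)$. So $\mathbb X_\alpha\times\mathbb Q_{<\alpha}$ is $j_\alpha(\chi)$-c.c.\ there. The induction hypothesis therefore applies to $U'=j_\alpha(U)[X_\alpha]$ and $j_\alpha(\chi)$. Since $i_\alpha\circ j_\alpha=i_\beta$, it says that $G^\alpha$ is $i_\beta(\chi)$-generic over
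\[
i_\alpha(U')=i_\beta(U)[i_\alpha(X_\alpha)].
\]
By elementarity, this model is an $i_\beta(\chi)$-c.c.\ extension of $i_\beta(U)$. As $G^\beta$ and the pair $(G^\alpha,i_\alpha(X_\alpha))$ can be computed from each other, we are done.

\smallskip
\noindent\textbf{Case 2: $\beta$ is a limit.}
We verify the hypothesis of Lemma \ref{bukovsky}. Let $g:\theta\to\theta$ be in $L[G^\beta,B]$, where $B\in i_\beta(U)$. Extending $g$, we may assume that $\theta=i_\beta(\bar\theta)$. Let $\mathcal F$ be the set of all functions from $\bar\theta$ to $[\bar\theta]^{<\chi}$, as computed in $U$.

Fix $\alpha<\beta$ and let $U'=U[H_{[\alpha,\beta)}]$. The induction hypothesis applies to $U'$ and $\chi$. So $Z=i_\alpha(U')[G^\alpha]$ is an $i_\alpha(\chi)$-c.c.\ extension of $i_\alpha(U')$, and hence of $i_\alpha(U)$. By Lemma \ref{suitable}(\ref{down}) we have $G^\beta\in Z$, so $g\in Z$. Therefore $Z$ contains the partial function
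\[
g_\alpha=i_{\alpha\beta}^{-1}\circ g\circ i_{\alpha\beta}
\]
from $i_\alpha(\bar\theta)$ to itself. By the chain condition, there is $F_\alpha\in i_\alpha(\mathcal F)$ with $g_\alpha(x)\in F_\alpha(x)$ for all $x\in\dom(g_\alpha)$. By Lemma \ref{iteration}(\ref{width}), $F_\alpha\in i_\alpha(S_\alpha)$ for some $S_\alpha\subseteq\mathcal F$ in $U$ of size at most $\bk_\alpha$.

Since $U$ is closed under $\eta$-sequences, $S=\bigcup_{\alpha<\beta}S_\alpha$ belongs to $U$ and has size at most $\bk_\beta<\chi$ there. Define $F\in\mathcal F$ by $F(x)=\bigcup_{h\in S}h(x)$. Then $F_\alpha(x)\subseteq i_\alpha(F)(x)$ for all $\alpha$ and $x$.

Given $y<\theta$, choose $\alpha<\beta$ such that $y$ and $g(y)$ are both in $\ran(i_{\alpha\beta})$, say $y=i_{\alpha\beta}(x)$. Then $g_\alpha(x)\in i_\alpha(F)(x)$, and applying $i_{\alpha\beta}$ gives $g(y)\in i_\beta(F)(y)$. So $i_\beta(F)$ is the required function.
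\end{proof}

Taking $\beta=\eta$, $U=V$ and $\chi=\rho^{++}$, we conclude that $N[G]$ is an $i_\eta(\rho^{++})$-c.c.\ generic extension of $N$.

\section{cardinal preservation}\label{cardinals}

We analyze $N[G]$ by placing it inside extensions of the single ultrapowers $M_\alpha$. Let
\[
W_\alpha=j_\alpha(V^{\alpha+1})[X_\alpha][H_{<\alpha}]\quad(\alpha<\eta),\qquad W_\eta=V[H].
\]

\begin{lemma}\label{outer}
For every $\alpha\le\eta$ we have $N[G]\subseteq W_\alpha$, and $\mu_\alpha$ is a cardinal in $W_\alpha$. If $\alpha<\eta$, then moreover:
\begin{enumerate}
\item\label{power} $2^\lambda=\mu_\alpha$ in $W_\alpha$.
\item\label{cof} An ordinal of cofinality greater than $j_\alpha(\kappa_\alpha)$ in $M_\alpha$ still has cofinality greater than $j_\alpha(\kappa_\alpha)$ in $W_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $\alpha=\eta$ follows from the chain condition of $\mathbb Q$, so let $\alpha<\eta$. By Lemma \ref{suitable}, $U=j_\alpha(V^{\alpha+1})[X_\alpha]$ is $\alpha$-suitable and $G^\alpha\in U[H_{<\alpha}]=W_\alpha$. The subclass $i_\alpha(U)$ of $W_\alpha$ contains $i_\alpha(X_\alpha)$, so $G^{\alpha+1}\in W_\alpha$. It also includes $i_{\alpha+1}(V^{\alpha+1})$, which includes $N$. So Lemma \ref{suitable}(\ref{down}), applied to $V$ and the interval $[\alpha+1,\eta)$, gives $G\in W_\alpha$.

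By Lemma \ref{surgery}, $Y=j_\alpha(V^{\alpha+1})[f_\alpha]$ has the same $j_\alpha(\kappa_\alpha)$-sequences of ordinals as $M_\alpha$. The model $W_\alpha$ is an extension of $Y$ by $\mathbb K_\alpha\times\mathbb C_\alpha\times\mathbb Q_{<\alpha}$, which has size $j_\alpha(\kappa_\alpha)$ in $Y$. This gives (\ref{cof}).

Since $\mathbb K_\alpha$ is $\mu_\alpha$-closed in $Y$, the model $Y[k_\alpha]$ has the same $\lambda$-sequences of ordinals as $M_\alpha$. So it satisfies $2^\lambda=\lambda^+=\mu_\alpha$. The remaining factor $\mathbb C_\alpha\times\mathbb Q_{<\alpha}$ has size at most $\lambda^{\bk_\alpha}=\lambda$ in $M_\alpha$, so it preserves $\mu_\alpha$ and the value of $2^\lambda$.
\end{proof}

For $\beta\le\eta$ let $\Theta_\beta=\{\bk_\beta^+,\rho^{+2},\dots,\rho^{+n}\}$. This is a set of $n$ regular cardinals of $V$, the largest being $\lambda$.

\begin{lemma}\label{preserve}
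Let $\beta\le\eta$. The following hold in $N[G]$.
\begin{enumerate}
\item\label{mu} $\mu_\beta$ is the successor of $\lambda_\beta$. If $\beta<\eta$, then $|\kappa_\beta^*|=\mu_\beta$.
\item\label{list} The cardinals in $(\bk_\beta^*,\lambda_\beta]$ are exactly the $i_\beta(\theta)$ with $\theta\in\Theta_\beta$, and they are regular.
\end{enumerate}
\end{lemma}

\begin{proof}
The models $N$ and $i_\beta(M_\beta)$ have the same cardinals up to $\mu_\beta=i_\beta(\mu_\beta)$. So in $N$, the successor of $\bk_\beta^*$ is $i_\beta(\bk_\beta^+)$, and the cardinals following $i_\beta(\rho^+)$ are $i_\beta(\rho^{+2}),\dots,i_\beta(\rho^{+n}),\mu_\beta$.

If $\beta<\eta$, then $N[G]$ contains $i_\beta(c_\beta)$, which maps $i_\beta(\bk_\beta^+)$ onto $i_\beta(\rho^+)$. It also contains $i_\beta(k_\beta)$, which maps $\mu_\beta$ onto $\kappa_\beta^*$. If $\beta=\eta$, then $\bk_\beta^+=\rho^+$. Together with Lemma \ref{outer}, this proves (\ref{mu}) and shows that every cardinal of $N[G]$ in $(\bk_\beta^*,\lambda_\beta]$ is on the list in (\ref{list}).

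Let $\theta\in\Theta_\beta$, and suppose that $\nu=\cf^{N[G]}(i_\beta(\theta))$ is less than $i_\beta(\theta)$. Recall that $i_\beta[\theta]$ is cofinal in $i_\beta(\theta)$.

Suppose first that $\nu>\bk_\beta^*$. Then $\nu=i_\beta(\theta')$ for some $\theta'<\theta$ in $\Theta_\beta$. In particular $\theta\ge\rho^{++}$, so $\theta$ is regular in $V[H]$. Computing in $V[H]$, we get
\[
\theta=\cf(i_\beta(\theta))=\cf(i_\beta(\theta'))\le\theta',
\]
a contradiction.

Suppose now that $\nu\le\bk_\beta^*$. This is impossible for $\beta=0$, since $\mathbb Q$ adds no $\eta$-sequences. So $\beta>0$, and as $\nu$ is regular in $N[G]$, there is $\alpha<\beta$ with $\nu\le\kappa_\alpha^*$. By Lemma \ref{iteration}(\ref{size}), $|\nu|\le j_\alpha(\kappa_\alpha)$ in $M_\alpha$. Hence $i_\beta(\theta)$ has cofinality at most $j_\alpha(\kappa_\alpha)$ in $W_\alpha$. On the other hand, the map
\[
e=i_{\alpha+1,\beta}\circ(i_\alpha\restriction M_\alpha):M_\alpha\to N_\beta
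\]
is definable in $M_\alpha$ and satisfies $e\circ j_\alpha=i_\beta$. So it maps $j_\alpha(\theta)$ increasingly and cofinally into $i_\beta(\theta)$. Thus $i_\beta(\theta)$ has cofinality $j_\alpha(\theta)>j_\alpha(\kappa_\alpha)$ in $M_\alpha$, contradicting Lemma \ref{outer}(\ref{cof}).
\end{proof}

\begin{lemma}\label{aleph}
$N[G]$ has the same subsets of $\eta$ as $N$. For every limit $\beta\le\eta$, it satisfies that $\bk_\beta^*=\aleph_{\gamma+\beta}$ is a strong limit cardinal and that $\lambda_\beta=\aleph_{\gamma+\beta}^{+n}$.
\end{lemma}

\begin{proof}
Every subset of $\eta$ in $V[H]$ lies in $V$, and hence in $N$. In particular, $\eta^+=\aleph_\gamma$ in $N[G]$. The intervals $[\bk_\alpha^*,\kappa_\alpha^*)$, $\alpha<\beta$, partition $[\eta,\bk_\beta^*)$. By Lemma \ref{preserve}, each of them contains a finite nonzero number of cardinals of $N[G]$. So the cardinals in $(\eta,\bk_\beta^*)$ have order type $\beta$, and $\bk_\beta^*=\aleph_{\gamma+\beta}$. Lemma \ref{preserve}(\ref{list}) gives the value of $\lambda_\beta$.

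Let $\alpha<\beta$. In $W_\alpha$, the power set of $\lambda_\alpha$ has size $\mu_\alpha$, by Lemmas \ref{iteration}(\ref{size}) and \ref{outer}(\ref{power}). Also $j_\alpha(\kappa_\alpha^+)$ is a larger cardinal of $W_\alpha$, by Lemma \ref{outer}(\ref{cof}). Since $N[G]\subseteq W_\alpha$,
\[
(2^{\lambda_\alpha})^{N[G]}<j_\alpha(\kappa_\alpha^+)<\kappa_{\alpha+1}^*<\bk_\beta^*.
\]
The $\lambda_\alpha$ are cofinal in $\bk_\beta^*$, so $\bk_\beta^*$ is a strong limit.
\end{proof}

\section{scale analysis}\label{scales}

\begin{lemma}\label{arithmetic}
For every limit $\beta\le\eta$, we have $2^{\bk_\beta^*}=\lambda_\beta$ in $N[G]$.
\end{lemma}

\begin{proof}
Write $\sigma=\bk_\beta^*$. If $\xi<\xi'<\lambda_\beta$, then both ordinals lie in $\ran(i_{\alpha\beta})$ for all large $\alpha<\beta$. For these $\alpha$, (\ref{thread}) gives $t^\beta_\xi(\alpha)<t^\beta_{\xi'}(\alpha)$. So $\langle t^\beta_\xi:\xi<\lambda_\beta\rangle\in N[G]$ is a sequence of distinct functions from $\beta$ to $\sigma$, and $2^\sigma\ge\lambda_\beta$.

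In $N[G]$, $\sigma$ is a strong limit of cofinality at most $\eta$, so $2^\sigma=\sigma^\eta$. All functions from $\eta$ to $\sigma$ belong to $M_\beta$. By Lemma \ref{iteration}(\ref{size}), $M_\beta$ has at most $\lambda^\eta=\lambda$ of them. Now $W_\beta$ includes both $M_\beta$ and $N[G]$, and $\mu_\beta>\lambda$ is a cardinal in $W_\beta$. Hence $2^\sigma<\mu_\beta=\lambda_\beta^+$ in $N[G]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{generic}, $N[G]$ is a generic extension of $N$ by an $i_\eta(\rho^{++})$-c.c.\ poset. By Lemmas \ref{aleph} and \ref{arithmetic}, this extension has all the properties required in Theorem \ref{main}, with $\rho^*=\bk_\eta^*$ in place of $\rho$. Some condition forces these properties. Restricting the poset below that condition, we see that $N$ satisfies the conclusion of the theorem for $\rho^*$, $\eta$, $\gamma$ and $n$. The embedding $i_\eta:V\to N$ is elementary and fixes $\eta$, $\gamma$ and $n$. So $V$ satisfies the conclusion for $\rho$.
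\end{proof}

The top level of the tree also gives scales. Order functions on $\eta$ by eventual domination, and identify those which agree on a final segment. A point $\xi$ of a scale $\langle t_\zeta\rangle$ is {\em very good} if there are a club $C\subseteq\xi$ and $\alpha<\eta$ such that $\langle t_\zeta(\delta):\zeta\in C\rangle$ is strictly increasing for every $\delta\in[\alpha,\eta)$.

\begin{lemma}
Let $1\le m\le n$. In $N[G]$, the sequence $\langle t^\eta_\xi:\xi<i_\eta(\rho^{+m})\rangle$ is a scale in $\prod_{\alpha<\eta}i_\alpha(\rho^{+m})$. Every point whose cofinality lies strictly between $\eta$ and $\rho^*$ is very good.
\end{lemma}

\begin{proof}
By (\ref{thread}), $t^\eta_\xi(\alpha)=i_{\alpha\eta}^{-1}(\xi)$ whenever $\xi\in\ran(i_{\alpha\eta})$. So the sequence is increasing and lies in the product. Let $h$ be in the product. Since $i_\eta(\rho^{+m})$ has cofinality greater than $\eta$ in $V[H]$, there is $\xi<i_\eta(\rho^{+m})$ above all the ordinals $i_{\alpha\eta}(h(\alpha))$. Then $t^\eta_\xi$ eventually dominates $h$.

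Suppose that $\eta<\cf^{N[G]}(\xi)<\rho^*$. By Lemma \ref{preserve} we have $\cf^N(\xi)<\rho^*$, so $N$ contains a club $C\subseteq\xi$ of order type less than $\rho^*$. Choose $\alpha$ such that $C\in\ran(i_{\alpha\eta})$ and the order type of $C$ is below the critical point of $i_{\alpha\eta}$. Then $C\subseteq\ran(i_{\alpha\eta})$, so $C$ and $\alpha$ witness that $\xi$ is very good.
\end{proof}

The case $m=1$ is the counterpart of the very good scale of \cite{Jir}. By the argument for Theorem \ref{main}, the poset in that theorem can be chosen to force that these scales exist.

\begin{rmk}
Our poset is supplied by Lemma \ref{bukovsky}, and we do not claim that it is equivalent to the one in \cite{Jir}. Applications which iterate Prikry-type forcing, such as \cite{BS}, still need the explicit poset and its direct extension order.
\end{rmk}

\end{document}
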